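\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Op}{{\rm Op}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The interior Dirichlet-to-Neumann map as a square root]{A short proof of the
high-frequency approximation of the interior Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vodev's approximation theorem for the interior
Dirichlet-to-Neumann map at complex frequencies $\lambda$ outside a horizontal strip.
The microlocal parametrices and the glancing analysis are replaced by a bilinear Rellich
identity, two explicit test functions and an inequality for square roots of matrices.
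The proof also gives the error bound $\mathcal{O}(|\lambda||\im\lambda|^{-1/2})$.
We recover from it the optimal transmission eigenvalue-free regions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a smooth, compact, connected Riemannian manifold $(X,\mathcal G)$, $\dim X\ge2$,
with boundary $Y=\partial X\neq\emptyset$, and a function $n\in C^\infty(X)$, $n>0$. We write
$\Delta_X,\Delta_Y\le0$ for the Laplace-Beltrami operators and $\nu$ for the inward unit normal.
If $\im\lambda\ne0$ or $\lambda=0$, the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{lll}
(\Delta_X+\lambda^2n)u=0&\mbox{in}& X,\\
u=f&\mbox{on}& Y,
\end{array}
\right.
\end{equation}
is uniquely solvable, and $\mathcal N(\lambda;n)f=\partial_\nu u|_Y$ is its
Dirichlet-to-Neumann (DN) map. For $\im\lambda\neq0$ and $\sigma\ge0$ put
$$p(\sigma)=\sqrt{\sigma-\lambda^2},\qquad \re p<0.$$
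Vodev \cite[Theorem 1.1]{V3} proved that, for any small $\epsilon,\delta>0$, the operators
$\mathcal N(\lambda;1)$ and $p(-\Delta_Y)$ differ in norm by at most $\delta|\lambda|$ when
\begin{equation}\label{eq:1.2}
C_\delta\le|\im\lambda|\le(\re\lambda)^{1-\epsilon},\qquad \re\lambda\ge C_{\epsilon,\delta}.
\end{equation}
The purpose of this paper is to give an elementary proof. It yields the following stronger statement.

\begin{Theorem}\label{T1}
There is a constant $C>0$ such that, for all $\lambda$ with $|\im\lambda|\ge1$,
\begin{equation}\label{eq:1.3}
\left\|\mathcal N(\lambda;1)-p(-\Delta_Y)\right\|_{L^2(Y)\to L^2(Y)}
\le C|\lambda||\im\lambda|^{-1/2}.
\end{equation}
\end{Theorem}

The full result of \cite{V3} allows any $n$ and gains one derivative. To state it, suppose
$\re(\lambda^2)\ge1$ and set $h=(\re(\lambda^2))^{-1/2}$, $z=(h\lambda)^2$, so that $\re z=1$.
Let $r_0(x,\xi)$ be the principal symbol of $-\Delta_Y$ and let $m=n|_Y$. Fix
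$\chi\in C_0^\infty({\bf R};[0,1])$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put
\begin{equation}\label{eq:1.4}
r_\sharp=r_0/m,\qquad \chi_\delta^0=\chi\left((r_\sharp-1)/\delta^2\right),\qquad
\rho=\sqrt{r_0-zm},\quad\re\rho<0.
\end{equation}
By $S^\ell$ we mean the symbols on $T^*Y$ with
$\partial_x^\alpha\partial_\xi^\beta a=\mathcal O(\langle\xi\rangle^{\ell-|\beta|})$, and by
$\Op_h$ the semi-classical left quantization, defined with a fixed atlas and fixed cut-offs.
The space $H_h^1(Y)$ is $H^1(Y)$ with the norm $\|f\|_{L^2}+h\|\nabla f\|_{L^2}$.

\begin{Theorem}\label{T2}
There are a symbol $b\in S^0$, independent of $\lambda$ and $n$, and a constant $C>0$ with the
following property. For every $0<\delta\le1/2$ there is $C'_\delta>1$ such that
\begin{equation}\label{eq:1.5}
\left\|h\mathcal N(\lambda;n)-\Op_h\left(\rho(1-\chi_\delta^0)+hb\right)
\right\|_{L^2(Y)\to H_h^1(Y)}\le C\delta
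\end{equation}
whenever
\begin{equation}\label{eq:1.6}
\delta^{-2}\le|\im\lambda|\le\delta^2\,\re\lambda,\qquad\re\lambda\ge C'_\delta.
\end{equation}
\end{Theorem}

The region (\ref{eq:1.6}) contains (\ref{eq:1.2}) if $C_\delta=\delta^{-2}$ and
$C_{\epsilon,\delta}$ is large, so this includes \cite[Theorem 1.2]{V3}.

Before \cite{V3}, approximations of the DN map were known for
$|\im\lambda|\ge|\lambda|^{1/2+\epsilon}$ in general \cite{V1}, for
$|\im\lambda|\ge|\lambda|^{\epsilon}$ under a strict concavity assumption \cite{V2}, and outside a
strip for the ball \cite{PV}. The proof in \cite{V3} has three parts. In the hyperbolic and in the
elliptic region it uses two different parametrices with complex phase, obtained by solving eikonal
and transport equations to high order. In the glancing region it uses a chain of higher order a priori
estimates. That $b$ is independent of $n$ is checked by computing a coefficient of the elliptic parametrix.

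We need none of these constructions. The DN map is symmetric for the {\it bilinear} pairing
$\int_Yfg$. Hence Rellich's identity, applied to two solutions without complex conjugation, computes
its square: for $n=1$ and boundary frequencies $\mathcal O(|\lambda|)$, this square is
$-\Delta_Y-\lambda^2$ up to $\mathcal O(|\lambda|^2/|\im\lambda|)$. It remains to select the right
square root. At the elliptic frequencies we do so by testing against $e^{tp(-\Delta_Y)}f$, where $t$ is
the distance to $Y$. The other frequencies, hyperbolic and glancing together, span a finite-dimensional
space on which $-i\mathcal N$ is accretive if $\im(\lambda^2)\ge0$, and there a matrix inequality does
the job. Finally, the extra derivative is gained by subtracting the DN map at $\lambda=0$. This operator
does not involve $n$, which is why $b$ does not. Pseudo-differential operators ($\Psi$DOs) play no role
in the main estimate (Proposition \ref{P}) or in Theorem \ref{T1}. They appear in Section 5 only to
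rewrite that estimate in the form (\ref{eq:1.5}).

Several ingredients are borrowed. Comparing the square of the DN map with $-\Delta_Y$ through a Rellich
identity is an idea of H\"ormander \cite{H} for $\lambda=0$. Girouard, Karpukhin, Levitin and Polterovich
\cite{GKLP} developed it to compare eigenvalues in the self-adjoint case $\lambda^2\le0$. The a priori
estimate (\ref{eq:3.5}) is standard, and its use to control approximate solutions is as in \cite{V3}.
A lowest order parametrix, close in spirit to our first test function, is used in \cite{V4} for
$|\im\lambda|$ larger than a power of $|\lambda|$. Lemma \ref{L3} is a known form of an inequality of
van Hemmen and Ando \cite{HA} (see also \cite{S}). To our knowledge, their combination to approximate the
DN map near the real axis is new.

\section{Applications to the transmission eigenvalues}

Take a bounded smooth domain $\Omega\subset{\bf R}^d$, $d\ge2$, with boundary $\Gamma$, and positive
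functions $c_j,n_j\in C^\infty(\overline\Omega)$, $j=1,2$. One calls $\lambda$ a transmission eigenvalue if
some non-zero pair $(u_1,u_2)\in H^1(\Omega)^2$ satisfies
\begin{equation}\label{eq:2.1}
\left\{
\begin{array}{lll}
({\rm div}\,c_j\nabla+\lambda^2n_j)u_j=0,\quad j=1,2,&\mbox{in}&\Omega,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2&\mbox{on}&\Gamma.
\end{array}
\right.
\end{equation}
The principal application of Theorem \ref{T2} is the following result \cite[Theorem 2.1]{V3}.

\begin{Theorem}\label{T3}
Suppose that one of the following two conditions holds:
\begin{equation}\label{eq:2.2}
c_1\equiv c_2\equiv1\ \mbox{ in }\Omega\quad\mbox{and}\quad n_1\ne n_2\ \mbox{ everywhere on }\Gamma,
\end{equation}
\begin{equation}\label{eq:2.3}
(c_1-c_2)(c_1n_1-c_2n_2)<0\ \mbox{ on }\Gamma.
\end{equation}
Then the transmission eigenvalues with $\re\lambda>1$ have bounded imaginary parts.
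\end{Theorem}

The deduction is that of \cite{V3}, and we include it in Section 6 for completeness. We do not reprove
the logarithmic eigenvalue-free region obtained in \cite[Theorem 2.2]{V3} for the opposite sign in
(\ref{eq:2.3}). Besides Theorem \ref{T2}, that application uses a finer remainder estimate away from the
glancing region.

\section{A priori estimates}

In order to cover (\ref{eq:2.1}) as well, we work with the equation
$({\rm div}\,c\nabla+\lambda^2n)u=0$ on $X$, where $c>0$ is smooth. We denote its DN map
$f\mapsto\partial_\nu u|_Y$ by $\mathcal N(\lambda)$ and put $m=(n/c)|_Y$.

Let $\Delta=n^{-1}{\rm div}\,c\nabla$ and $P=\Delta+\lambda^2$. In this section and the next, gradients
and distances refer to the metric $\widetilde{\mathcal G}=(n/c)\mathcal G$. Integrals and divergences refer
to the original Riemannian measures multiplied by $n$ on $X$ and by $(cn)^{1/2}$ on $Y$. With these
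conventions $\Delta={\rm div}\,\nabla$, and the divergence theorem has its usual form. Let $t$ be the
distance to $Y$ and define $N(\lambda)f=\partial_tu|_Y$, where $Pu=0$, $u|_Y=f$. Thus
$\mathcal N(\lambda)=m^{1/2}N(\lambda)$. We write $(f,g)=\int_Yfg$, with no complex conjugation.
By Green's formula,
\begin{equation}\label{eq:3.1}
(N(\lambda)f,g)=(f,N(\lambda)g).
\end{equation}

Define $L\ge0$ by $(Lf,g)=\int_Y\nabla_Yf\cdot\nabla_Yg$. It is a self-adjoint elliptic operator with
principal symbol $r_\sharp=r_0/m$, and $L=-\Delta_Y$ if $c=n=1$. Choose an orthonormal basis of real
eigenfunctions, $Le_j=\sigma_je_j$. Every function of $L$ is then symmetric in the sense of
(\ref{eq:3.1}). The space $\mathcal F$ of finite sums $f=\sum f_je_j$ is dense in $C^\infty(Y)$, so it is
enough to check operator bounds on $\mathcal F$.

We denote by $\|\cdot\|_X$ the norm of $L^2(X)$ and by $\|\cdot\|$ the norm of $L^2(Y)$, or of an operator
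on it. The Sobolev norms on $Y$ are $\|f\|_s=\|(1+L)^{s/2}f\|$. Set
$$k=|\lambda|,\quad\tau=|\im\lambda|,\quad J=(1+k^{-2}L)^{1/2},\quad
\|u\|_*^2=\|\nabla u\|_X^2+k^2\|u\|_X^2.$$
We assume $\tau\ge1$. The constants implicit in $\lesssim$ never depend on $\lambda$ or $\delta$.

For $u\in C^\infty(X)$, Green's formula reads
\begin{equation}\label{eq:3.2}
\int_X(Pu)\overline u+(\partial_tu,\overline u)=\lambda^2\|u\|_X^2-\|\nabla u\|_X^2.
\end{equation}
In particular,
\begin{equation}\label{eq:3.3}
\im(N(\lambda)f,\overline f)\ge0\quad\mbox{if}\quad\im(\lambda^2)\ge0.
\end{equation}
Fix a collar $[0,t_0]\times Y$ given by the normal coordinates, and a smooth real cut-off $\phi(t)$ equal
to $1$ near $t=0$ and supported in $t<t_0$.

\begin{lemma}\label{L1}
Let $u,v\in C^\infty(X)$ have the boundary values $f,g$. Then
\begin{equation}\label{eq:3.4}
\left|(\partial_tu,\partial_tv)+((\lambda^2-L)f,g)\right|
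\lesssim\|u\|_*\|v\|_*+\|Pu\|_X\|v\|_*+\|u\|_*\|Pv\|_X,
\end{equation}
\begin{equation}\label{eq:3.5}
\|\partial_tu|_Y\|+\tau^{1/2}\|u\|_*\lesssim k\|Jf\|+\tau^{-1/2}\|Pu\|_X.
\end{equation}
\end{lemma}

{\it Proof.} Let $Z=\phi\partial_t$ and consider the vector field
$$V=(Zu)\nabla v+(Zv)\nabla u+(\lambda^2uv-\nabla u\cdot\nabla v)Z.$$
With $\mathcal L_Z$ denoting the Lie derivative, Leibniz' rule gives
$${\rm div}\,V=(Zu)Pv+(Zv)Pu+(\mathcal L_Z\widetilde{\mathcal G})(\nabla u,\nabla v)
+(\lambda^2uv-\nabla u\cdot\nabla v)\,{\rm div}\,Z.$$
On $Y$ the inward normal component of $V$ equals
$\partial_tu\,\partial_tv+\lambda^2fg-\nabla_Yf\cdot\nabla_Yg$. So (\ref{eq:3.4}) follows from the
divergence theorem.

Call $\alpha$ and $\beta$ the two terms on the left of (\ref{eq:3.5}), and $\gamma$ its right-hand side.
Multiplying (\ref{eq:3.2}) by $\overline\lambda$ and taking imaginary parts, we find
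$$\beta^2=\tau\|u\|_*^2\le\|Pu\|_X\|u\|_*+\alpha k\|f\|\le\gamma(\alpha+\beta).$$
Next, $P\overline u=\overline{Pu}+2i\,\im(\lambda^2)\overline u$, so
$\|P\overline u\|_X\le\|Pu\|_X+4\tau\|u\|_*$. Hence (\ref{eq:3.4}) with $v=\overline u$ gives
$\alpha^2\lesssim\beta^2+\gamma^2$. Altogether $\alpha^2+\beta^2\lesssim\gamma(\alpha+\beta)+\gamma^2$,
which implies (\ref{eq:3.5}).
\eproof

Applying (\ref{eq:3.5}) to the difference between a function $v\in C^\infty(X)$ and the exact solution with
the same boundary value $f$, we get
\begin{equation}\label{eq:3.6}
\left\|N(\lambda)f-\partial_tv|_Y\right\|\lesssim\tau^{-1/2}\|Pv\|_X.
\end{equation}
Our test functions $v$ come from freezing the coefficients of $\Delta$ at $t=0$. In the collar,
\begin{equation}\label{eq:3.7}
\Delta(\phi v)=\phi(\partial_t^2-L)v+Wv,\qquad W=tQ+R,
\end{equation}
where $Q$ is a second order differential operator in the variables of $Y$ and $R$ is a first order one in
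all variables. Their coefficients are smooth, independent of $\lambda$ and supported in $t<t_0$. Therefore,
for $f\in\mathcal F$, a fixed $s\in{\bf R}$ and any scalar function $w(t,\sigma)$ smooth in $t$,
\begin{equation}\label{eq:3.8}
\int_0^{t_0}\|Ww(t,L)f\|_s^2\,dt\lesssim\sum_j(1+\sigma_j)^sM_w(\sigma_j)|f_j|^2,
\end{equation}
where
$$M_w(\sigma)=\int_0^{t_0}\left(t^2(1+\sigma)^2|w|^2+(1+\sigma)|w|^2+|\partial_tw|^2\right)dt.$$
We first use this for $\lambda=0$. Let $Kf$ be the solution of $\Delta Kf=0$, $Kf|_Y=f$.

\begin{lemma}\label{L2}
The operator $B=N(0)+\sqrt L$ is bounded on $L^2(Y)$, and
\begin{equation}\label{eq:3.9}
\|Kf-\phi e^{-t\sqrt L}f\|_X\lesssim\|f\|_{-3/2}.
\end{equation}
\end{lemma}

{\it Proof.} The function $U=Kf-\phi e^{-t\sqrt L}f$ satisfies $U|_Y=0$, $\partial_tU|_Y=Bf$ and
$\Delta U=-We^{-t\sqrt L}f$. For $w=e^{-t\sqrt\sigma}$ we have $M_w\lesssim(1+\sigma)^{1/2}$, so
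(\ref{eq:3.8}) becomes
$$\int_0^{t_0}\|\Delta U\|_s^2\,dt\lesssim\|f\|_{s+1/2}^2.$$
Take $s=0$. The trace theorem and the $H^2$ estimate for the Dirichlet problem give
$\|Bf\|_{1/2}\lesssim\|U\|_{H^2(X)}\lesssim\|f\|_{1/2}$. Being symmetric, $B$ is also bounded on
$H^{-1/2}(Y)$, hence on $L^2(Y)$ by interpolation.

Now take $s=-2$ and solve $\Delta\psi=\overline U$, $\psi|_Y=0$. Then
$$\|U\|_X^2=\int_X(\Delta U)\psi\lesssim\|f\|_{-3/2}\|\psi\|_{H^2(X)}\lesssim\|f\|_{-3/2}\|U\|_X,$$
which proves (\ref{eq:3.9}).
\eproof

\section{Approximation by a function of the boundary Laplacian}

The main estimate of the paper is the following

\begin{prop}\label{P}
Let $\tau\ge1$ and put $\kappa=k\tau^{-1/2}$. Then the operator
$$E=N(\lambda)-p(L)-B=N(\lambda)-N(0)-\left(p(L)+\sqrt L\right)$$
satisfies $\|JE\|\lesssim\kappa$.
\end{prop}

Since $J\ge1$, $\kappa\ge1$ and $B$ is bounded, the case $c=n=1$ gives Theorem \ref{T1}. In the proof we
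extract square roots by means of the following

\begin{lemma}\label{L3}
Let $S,T$ be operators on a finite-dimensional Hilbert space such that $\re\langle Sf,f\rangle\ge0$ and
$\re\langle Tf,f\rangle\ge\kappa\|f\|^2$ for all $f$. Then $\kappa\|S-T\|\le\|S^2-T^2\|$.
\end{lemma}

{\it Proof.} Let $D=S-T$. By the singular value decomposition there are unit vectors $f,g$ with
$Df=\|D\|g$ and $D^*g=\|D\|f$. As $S^2-T^2=SD+DT$, we have
$$\re\langle(S^2-T^2)f,g\rangle=\|D\|\,\re\left(\langle Sg,g\rangle+\langle Tf,f\rangle\right)
\ge\kappa\|D\|.$$
\eproof

{\it Proof of Proposition \ref{P}.} The statement is unchanged under $\lambda\mapsto-\lambda$ and
$\lambda\mapsto\overline\lambda$, so let $\re\lambda\ge0$ and $\im\lambda=\tau$. Write $N=N(\lambda)$.
Note that $1\le\kappa\le k$. Let $\Pi_0,\Pi_1,\Pi_2$ be the spectral projections of $L$ onto the sets
$$I_0=\{\sigma\le\re(\lambda^2)+\kappa^2\},\quad
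I_1=\{\re(\lambda^2)+\kappa^2<\sigma\le4k^2\},\quad I_2=\{\sigma>4k^2\},$$
which partition $[0,\infty)$.

\medskip
{\it Step 1: the bounded elliptic frequencies.} We have $p(0)=i\lambda$, and $p'=1/(2p)$ has negative real
part. Hence $|\re p|\ge\tau$ for all $\sigma\ge0$. On $I_1$ we also have
$|\re p|^2\ge\re(p^2)\ge\kappa^2$. Multiplying the two bounds gives
$$|\re p|^3\ge\tau\kappa^2=k^2\quad\mbox{on }I_1.$$
Since $|p|\lesssim k$ there, the function $w=e^{tp}$ satisfies
$$M_w\lesssim k^4|\re p|^{-3}+k^2|\re p|^{-1}\lesssim k^2\quad\mbox{on }I_1.$$
For $f=\Pi_1f$ take $v=\phi e^{tp(L)}f$. By (\ref{eq:3.7}), $Pv=We^{tp(L)}f$, so
$\|Pv\|_X\lesssim k\|f\|$ by (\ref{eq:3.8}). Now (\ref{eq:3.6}) yields
\begin{equation}\label{eq:4.1}
\|(N-p(L))\Pi_1\|\lesssim\kappa.
\end{equation}

\medskip
{\it Step 2: the large frequencies.} For $f=\Pi_2f\in\mathcal F$ take
$$v=Kf+\phi\,w(t,L)f,\qquad w=e^{tp}-e^{-t\sqrt\sigma}.$$
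Then $v|_Y=f$ and $Nf-\partial_tv|_Y=Ef$. Because
$(\partial_t^2-\sigma+\lambda^2)w=-\lambda^2e^{-t\sqrt\sigma}$, formula (\ref{eq:3.7}) gives
$$Pv=\lambda^2\left(Kf-\phi e^{-t\sqrt L}f\right)+Ww(t,L)f.$$
On $I_2$ we have $|\re p|\ge\sqrt\sigma/2$ and $|p+\sqrt\sigma|=k^2/|p-\sqrt\sigma|\le k^2\sigma^{-1/2}$.
Together with $\partial_tw=(p+\sqrt\sigma)e^{tp}-\sqrt\sigma\,w$, this shows that
$$|w|\le k^2\sigma^{-1/2}\,te^{-t\sqrt\sigma/2},\qquad
|\partial_tw|\le k^2(\sigma^{-1/2}+t)e^{-t\sqrt\sigma/2}.$$
Hence $M_w\lesssim k^4\sigma^{-3/2}$. By (\ref{eq:3.8}) and (\ref{eq:3.9}),
$$\|Pv\|_X\lesssim k^2\|f\|_{-3/2}\le k^2\|f\|_{-1}\lesssim k\|J^{-1}f\|,$$
the last inequality because $\sigma>4k^2$. So (\ref{eq:3.6}) yields
\begin{equation}\label{eq:4.2}
\|EJ\Pi_2\|\lesssim\kappa.
\end{equation}

\medskip
{\it Step 3: the hyperbolic and glancing frequencies.} Put $\Pi=\Pi_1+\Pi_2$. As $B$ is bounded,
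(\ref{eq:4.1}) and (\ref{eq:4.2}) imply $\|(N-p(L))\Pi\|\lesssim\kappa$. Since $\Pi_0p(L)\Pi=0$, the symmetry
(\ref{eq:3.1}) gives
\begin{equation}\label{eq:4.3}
\|\Pi N\Pi_0\|=\|\Pi_0N\Pi\|\lesssim\kappa.
\end{equation}
On the finite-dimensional space $\mathcal H={\rm Ran}\,\Pi_0$ consider the operators
$$S=-i\Pi_0N\Pi_0,\qquad T=(\lambda^2-L+2\kappa^2)^{1/2},$$
with the principal branch of the square root. They satisfy the hypotheses of Lemma \ref{L3}. For $S$ this is
(\ref{eq:3.3}). For $T$ it holds because $\re(\lambda^2-\sigma+2\kappa^2)\ge\kappa^2$ on $I_0$.

Let $f,g\in\mathcal H$ have norm one, and let $u,v$ be the solutions of $Pu=Pv=0$ with these boundary values.
By (\ref{eq:3.5}), $\|u\|_*+\|v\|_*\lesssim\kappa$, and so (\ref{eq:3.4}) says that
$$\left|(Nf,Ng)+((\lambda^2-L)f,g)\right|\lesssim\kappa^2.$$
On the other hand, by (\ref{eq:3.1}) and (\ref{eq:4.3}),
$$(Nf,Ng)=(\Pi_0Nf,\Pi_0Ng)+(\Pi Nf,\Pi Ng)=-(S^2f,g)+\mathcal O(\kappa^2).$$
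As $\mathcal H$ is invariant under complex conjugation, it follows that $\|S^2-T^2\|\lesssim\kappa^2$.
By Lemma \ref{L3}, $\|S-T\|\lesssim\kappa$.

The numbers $\zeta_1=(\lambda^2-\sigma+2\kappa^2)^{1/2}$ and $\zeta_2=-ip(\sigma)$ both lie in the closed first
quadrant, since $\re\zeta_1>0$, $\im\zeta_2>0$ and $\im(\zeta_1^2)=\im(\zeta_2^2)\ge0$. Therefore
$|\zeta_1-\zeta_2|^2\le|\zeta_1^2-\zeta_2^2|=2\kappa^2$, and we may replace $T$ by $-ip(L)$. This gives
$\|\Pi_0(N-p(L))\Pi_0\|\lesssim\kappa$ and, in view of (\ref{eq:4.3}),
\begin{equation}\label{eq:4.4}
\|(N-p(L))\Pi_0\|\lesssim\kappa.
\end{equation}

\medskip
To conclude, recall that $B$ is bounded and note that $\|J(\Pi_0+\Pi_1)\|\le\sqrt5$. Thus (\ref{eq:4.1}),
(\ref{eq:4.2}) and (\ref{eq:4.4}) add up to $\|EJ\|\lesssim\kappa$. By (\ref{eq:3.1}), $JE$ is the transpose
of $EJ$, so it has the same norm.
\eproof

\section{Proof of Theorem \ref{T2}}

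It remains to express Proposition \ref{P} in terms of symbols. In this section the $\mathcal O(\cdot)$ terms in
operator identities are measured in the norm $L^2(Y)\to H_h^1(Y)$, and their constants depend on $\delta$ only
where indicated. Recall that $\Op_h(a)=\Op_1(a(x,h\xi))$ and $m^{1/2}\Op_h(a)=\Op_h(m^{1/2}a)$. We use two
standard facts, neither of which involves $\lambda$.

\medskip
(A) The operator $\mathcal N(0)$ is a classical $\Psi$DO of order one with principal symbol $-\sqrt{r_0}$. See
\cite[Section 7.11]{T} for $c=1$, and \cite{SU} for a general $c$ on a Euclidean domain; these are the two cases
we need. In other words,
\begin{equation}\label{eq:5.1}
\mathcal N(0)=\Op_1\left(-(1-\chi(r_0))\sqrt{r_0}+b\right)+R_0,
\end{equation}
where $R_0:L^2(Y)\to H^1(Y)$ is bounded and $b\in S^0$ is homogeneous of degree zero for large $|\xi|$. This is
our choice of $b$. Like $\mathcal N(0)$, it is independent of $\lambda$ and $n$.

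\medskip
(B) If $F\in C^\infty([0,\infty))$ vanishes on $[2,\infty)$, then
$F(h^2L)=\Op_h(F(r_\sharp))+\mathcal O(h)$ for $0<h\le1$, with a constant controlled by finitely many derivatives
of $F$. This is the functional calculus for a self-adjoint elliptic operator on a closed manifold; see
\cite[Proposition 2.1]{BGT} and \cite[Chapter 14]{Z}.

\medskip
Let $\lambda$ satisfy (\ref{eq:1.6}). Then $hk\sim1$, $h\kappa\lesssim\delta$ and $|\im z|\le3\delta^2$. By
increasing $C'_\delta$ we can make $h$ as small as we wish in terms of $\delta$. Multiplying $E$ by $hm^{1/2}$, we
get from Proposition \ref{P}
\begin{equation}\label{eq:5.2}
h\mathcal N(\lambda)=h\mathcal N(0)+m^{1/2}q(h^2L)+\mathcal O(\delta),\qquad
q(\sigma)=\varrho(\sigma)+\sqrt\sigma,
\end{equation}
where $\varrho(\sigma)=\sqrt{\sigma-z}$, $\re\varrho<0$. Observe that $m^{1/2}\varrho(r_\sharp)=\rho$. We cut off
the two square roots near their branch points by setting
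$$q_\delta(\sigma)=\left(1-\chi((\sigma-1)/\delta^2)\right)\varrho(\sigma)
+\left(1-\chi(\sigma/\delta^2)\right)\sqrt\sigma.$$
The function $q-q_\delta$ is $\mathcal O(\delta)$ and vanishes for $\sigma\ge2$. By the spectral theorem,
(\ref{eq:5.2}) remains true with $q_\delta$ in place of $q$.

Since $q=z/(\sqrt\sigma-\varrho)$, we have
$\partial_\sigma^\ell q_\delta=\mathcal O_{\ell,\delta}((1+\sigma)^{-1/2-\ell})$ for all $\ell\ge0$. A dyadic
partition of unity therefore gives $q_\delta(\sigma)=\sum_{j\ge0}2^{-j}F_j(4^{-j}\sigma)$, where, for fixed
$\delta$, the $F_j$ are as in (B) uniformly in $j$ and $\lambda$. Apply (B) to $F_j$ with the parameter
$h_j=2^{-j}h$. The norm of $H_h^1$ is at most $2^j$ times that of $H_{h_j}^1$, so the errors sum to
$\sum_j2^{-j}\,2^j\,\mathcal O_\delta(h_j)=\mathcal O_\delta(h)$. Thus
$q_\delta(h^2L)=\Op_h(q_\delta(r_\sharp))+\mathcal O_\delta(h)$.

Inserting this and (\ref{eq:5.1}) into (\ref{eq:5.2}), we obtain for small $h$
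$$h\mathcal N(\lambda)=\Op_h\left(\rho(1-\chi_\delta^0)+hb\right)+\Op_1(e)+\mathcal O(\delta),$$
where
$$e=h\sqrt{r_0}\left(\chi(r_0)-\chi(h^2r_\sharp/\delta^2)\right)+h\left(b(x,\xi)-b(x,h\xi)\right).$$
The first term of $e$ is supported in $1\lesssim|\xi|\lesssim\delta/h$, and hence is $\mathcal O(\delta)$ in
$S^0$. The second is $\mathcal O(h)$ in $S^0$ and, by homogeneity, is supported in $|\xi|\lesssim1/h$.
Consequently $e=\mathcal O(\delta)$ in $S^0$ and $he=\mathcal O(\delta)$ in $S^{-1}$. It follows that
$\Op_1(e)=\mathcal O(\delta):L^2(Y)\to H_h^1(Y)$, and (\ref{eq:1.5}) is proved.
\eproof

\section{Proof of Theorem \ref{T3}}

Let $\mathcal N_j(\lambda)$, $j=1,2$, be the DN maps of the two equations in (\ref{eq:2.1}), and define $\rho_j$,
$\chi_{\delta,j}^0$ by (\ref{eq:1.4}) with $m=(n_j/c_j)|_\Gamma$. In Section 5 we proved (\ref{eq:1.5}) for
$\mathcal N_j(\lambda)$, with a symbol $b_j$ that depends on $c_j$ but not on $n_j$. Put $\ell=-1$,
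$\mathcal X=H_h^1(\Gamma)$ under (\ref{eq:2.2}), and $\ell=1$, $\mathcal X=L^2(\Gamma)$ under (\ref{eq:2.3}). In the
first case $b_1=b_2$, and in the second $\Op_h(hb_j)=\mathcal O(h)$ on $L^2(\Gamma)$.

Suppose that a transmission eigenvalue $\lambda$ satisfies (\ref{eq:1.6}). The common trace $f$ of $u_1$ and $u_2$
is non-zero, by uniqueness for the Dirichlet problem, and $c_1\mathcal N_1(\lambda)f=c_2\mathcal N_2(\lambda)f$.
Hence, in both cases,
\begin{equation}\label{eq:6.1}
\|\Op_h(a)f\|_{\mathcal X}\lesssim(\delta+h)\|f\|,\qquad
a=c_1\rho_1(1-\chi_{\delta,1}^0)-c_2\rho_2(1-\chi_{\delta,2}^0).
\end{equation}
Up to a term which is $\mathcal O(\delta)$ and supported in a fixed compact set, $a$ equals
$$c_1\rho_1-c_2\rho_2=\frac{(c_1^2-c_2^2)r_0-z(c_1n_1-c_2n_2)}{c_1\rho_1+c_2\rho_2}.$$
As $\re z=1$, either hypothesis makes the real part of the numerator $\gtrsim\langle\xi\rangle^{\ell+1}$ in
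absolute value. The denominator is $\mathcal O(\langle\xi\rangle)$. So $|a|\gtrsim\langle\xi\rangle^\ell$ for
small $\delta$. Moreover, for fixed $\delta$ we have $a\in S^\ell$ and $1/a\in S^{-\ell}$ uniformly in $\lambda$.
The composition and $L^2$ boundedness theorems of the semi-classical calculus \cite{Z} now give
$$\|\Op_h(1/a)\Op_h(a)-1\|=\mathcal O_\delta(h),\qquad
\|\Op_h(1/a)\|_{\mathcal X\to L^2(\Gamma)}\lesssim1+\mathcal O_\delta(h^{1/2}).$$
Combined with (\ref{eq:6.1}), this yields $\|f\|\lesssim(\delta+\mathcal O_\delta(h^{1/2}))\|f\|$. That is
impossible if we fix $\delta$ small and then take $C'_\delta$ large.

Thus there is no transmission eigenvalue with $C\le|\im\lambda|\le\delta^2\,\re\lambda$ once $C$ is large. For
the sector away from the real axis we quote, as is done in \cite{V3}, the earlier result of \cite{V1}: under
(\ref{eq:2.2}) or (\ref{eq:2.3}) there is $C_0>0$ such that no transmission eigenvalue satisfies $\re\lambda>1$ and
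$|\im\lambda|\ge C_0(\re\lambda)^{3/4}$. For large $C$ this covers all $\lambda$ with $\re\lambda>1$ and
$|\im\lambda|\ge\max\{C,\delta^2\,\re\lambda\}$.
\eproof

\end{document}
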